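# Tree backbones of planar and chordal graphs: two problems of Broersma, Fomin, Golovach and Woeginger

Claude

*Autonomous unpublished manuscript*

**Abstract.** A backbone colouring of a graph $G$ with a spanning tree $T$ is a proper colouring by positive integers in which the ends of each edge of $T$ differ by at least 2. We settle two problems from the work that introduced this notion. First, we disprove the conjecture that six colours suffice when $G$ is planar. The bound 7 given by the Four Colour Theorem is therefore optimal. Second, we prove that $\chi(G)+15$ colours suffice when $G$ is chordal, answering the question of whether $\chi(G)+O(1)$ colours suffice. More generally, we prove a dichotomy. For every class of backbones closed under subgraphs, the worst case over chordal graphs is either $\chi+O(1)$ or exactly $2\chi-1$.

## 1. Introduction

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. Let $H$ be a spanning subgraph of $G$, called the *backbone*. A *$q$-backbone $k$-colouring* of $(G,H)$ is a proper colouring $c:V(G)\to[k]$ such that $|c(u)-c(v)|\ge q$ for all $uv\in E(H)$. The least such $k$ is $\mathrm{BBC}_q(G,H)$. Measuring distances cyclically modulo $k$ gives the circular parameter $\mathrm{CBC}_q(G,H)\ge \mathrm{BBC}_q(G,H)$. Using only odd colours shows that

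$$\mathrm{BBC}_2(G,H)\le 2\chi(G)-1. \tag{1}$$

Araujo, Cezar and Silva [1] determined how good the *best* spanning tree of a connected graph is: the minimum of $\mathrm{BBC}_q(G,T)$ equals $\max\{\chi(G),\lceil\chi(G)/2\rceil+q\}$. We consider the *worst* spanning tree. Broersma, Fomin, Golovach and Woeginger [3] showed that (1) is tight for tree backbones in general, and asked what happens in triangle-free, planar and chordal graphs. Miškuf, Škrekovski and Tancer [8] settled the triangle-free case. The other two problems are the following; see [2, Problems 1 and 2] for a recent account.

**Planar conjecture.** If $G$ is planar and $T$ is a spanning tree of $G$, then $\mathrm{BBC}_2(G,T)\le6$.

**Chordal problem.** Is there a constant $C$ such that $\mathrm{BBC}_2(G,T)\le\chi(G)+C$ for every chordal graph $G$ and every spanning tree $T$ of $G$?

### Previous results

For planar graphs, (1) and the Four Colour Theorem give the bound 7, and examples in [3] need 6 colours. Campos, Havet, Sampaio and Silva [4] proved the conjecture for trees of diameter at most 4. Havet, King, Liedloff and Todinca [5] proved $\mathrm{BBC}_q(G,T)\le q+6$ and showed that this is tight for $q\ge4$.

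For chordal graphs, $\chi$ equals the clique number $\omega$. Broersma et al. [3] proved the bound $\omega+2$ when $G$ is a split graph, and $\omega+4$ when $T$ is a Hamiltonian path. The best general results are due to Araújo, Nisse and Picasarri-Arrieta [2]. For chordal $G$ they proved:

- $\mathrm{BBC}_2(G,H)\le\omega+O(\sqrt\omega)$ if $H$ is a forest or, more generally, has bounded maximum average degree;
- $\mathrm{BBC}_2(G,H)\le\frac32\omega+4$ if $H$ has no $C_4$ subgraph;
- $\mathrm{BBC}_2(G,H)\ge\frac53\omega$ for some pairs with $H$ bipartite and $\omega$ arbitrarily large.

### New results

The planar conjecture is false.

**Theorem 1.** *There is a planar graph $G$ on 220 vertices with a spanning tree $T$ such that $\mathrm{BBC}_2(G,T)=7$.*

The chordal problem has a positive answer. Recall that a graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbours. Forests are 1-degenerate.

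**Theorem 2.** *Let $q\ge2$ and $d\ge1$ be integers, let $G$ be chordal, and let $H$ be a $d$-degenerate backbone. Then*

$$\mathrm{BBC}_q(G,H)\le \mathrm{CBC}_q(G,H)\le\omega(G)+16(q-1)d-1 .$$

*It suffices that the subgraphs of $H$ with at most $40(q-1)^2d$ vertices be $d$-degenerate. In particular, $\mathrm{BBC}_2(G,T)\le\chi(G)+15$ for every forest $T$ in $G$.*

The proof gives a polynomial-time algorithm. By passing to a chordal supergraph, the bound also holds for arbitrary $G$ with $\omega(G)$ replaced by the treewidth plus one. In Section 5 we show that the additive term is optimal up to a factor of 8 for all $q$ and $d$. We also show that the bound $\omega+2$ for split graphs does not extend to chordal graphs.

Finally, we determine exactly which subgraph-closed classes of backbones admit an additive constant.

**Theorem 3.**

1. *For all $s\ge1$ and $q\ge2$ there is a constant $C$ such that $\mathrm{BBC}_q(G,H)\le\omega(G)+C$ whenever $G$ is chordal and $H$ has no $K_{s,s}$ subgraph.*
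2. *For every $k\ge1$ there is a chordal graph $G$ with $\omega(G)=k$ and a bipartite backbone $H$ such that $\mathrm{BBC}_2(G,H)=2k-1$.*

*Consequently, let $\mathcal H$ be a class of graphs closed under subgraphs, and consider chordal graphs $G$ with $\omega(G)=k$ and backbones $H\in\mathcal H$. If $\mathcal H$ contains all bipartite graphs, the maximum of $\mathrm{BBC}_2(G,H)$ is exactly $2k-1$. Otherwise $\mathrm{BBC}_2(G,H)\le k+O_{\mathcal H}(1)$.*

## 2. The planar counterexample

In this section, a *colouring* is a 2-backbone colouring with colours in $[6]$. If $c$ is a colouring, then so is $7-c$.

We first build a gadget that excludes one colouring of a triangle, and then insert it into enough faces. This overall scheme is familiar from constructions of planar graphs that are not 4-choosable [7, 9].

### 2.1 A triangle gadget

Start with a plane octahedron with outer triangle $abv$ and inner triangle $xyz$. Its remaining edges are

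$$xb,\ xv,\qquad ya,\ yb,\qquad za,\ zv .$$

Insert five more vertices in the order below. Each is placed in a triangular face and joined to the three vertices of that face.

| new vertex | face |
|---|---|
| $s$ | $a,\ b,\ y$ |
| $s_1$ | $a,\ b,\ s$ |
| $s_2$ | $b,\ s,\ s_1$ |
| $t_1$ | $x,\ y,\ z$ |
| $t_2$ | $x,\ z,\ t_1$ |

Call this plane graph $A(a,b,v)$. Its backbone edges are

$$bs_2,\quad s_2s_1,\quad s_2s,\quad sy,\qquad bx,\quad xt_2,\quad t_2z,\quad zt_1 .$$

They form a tree on $b$ and the eight interior vertices.

**Lemma 4.** *No colouring of $A(a,b,v)$ has $(c(a),c(b),c(v))=(1,2,4)$.*

*Proof.* Suppose that $c$ is such a colouring. The vertices $y,s,s_1$ are adjacent to both $a$ and $b$, so their colours lie in $\{3,4,5,6\}$.

The backbone edge $bs_2$ gives $c(s_2)\in\{4,5,6\}$. The vertices $s$ and $s_1$ are adjacent, and both are backbone neighbours of $s_2$. If $c(s_2)=4$, both would have colour 6. If $c(s_2)=5$, both would have colour 3. Hence $c(s_2)=6$, and so $c(s)\in\{3,4\}$. The backbone edge $sy$ now gives $c(y)\in\{5,6\}$.

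The backbone edge $bx$ and the edge $xv$ give $c(x)\in\{5,6\}$. Since $xy$ is an edge, $\{c(x),c(y)\}=\{5,6\}$. The vertex $z$ is adjacent to $a,v,x,y$, so $c(z)\in\{2,3\}$.

We have $c(t_1)\le4$ because $t_1$ is adjacent to $x$ and $y$. We have $c(t_2)\le4$ because $xt_2$ is a backbone edge. Both $t_1$ and $t_2$ are backbone neighbours of $z$. If $c(z)=2$, both have colour 4. If $c(z)=3$, both have colour 1. This is impossible, since $t_1t_2$ is an edge. ∎

### 2.2 A vertex gadget

Draw a hexagon $w_0w_1\dots w_5$, with indices modulo 6, and draw the chords $w_0w_2$, $w_2w_4$, $w_4w_0$ inside it. Place a vertex $v$ outside the hexagon and join it to every $w_i$ by a backbone edge. On the sphere, each triangle $vw_iw_{i+1}$ bounds a face. Into this face insert a copy of

$$A(w_i,w_{i+1},v)\ \text{ if } i\in\{0,1,2\},\qquad A(w_{i+1},w_i,v)\ \text{ if } i\in\{3,4,5\}.$$

Call the resulting planar graph $S(v)$. It has $7+6\cdot8=55$ vertices. The backbone of each copy of $A$ is a tree attached at a single $w_j$, so the backbone of $S(v)$ is a spanning tree.

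**Lemma 5.** *Every colouring of $S(v)$ has $c(v)\notin\{3,4\}$.*

*Proof.* By the symmetry $c\mapsto7-c$, it is enough to exclude $c(v)=4$. In that case every $w_i$ has a colour in $\{1,2,6\}$.

The triangle $w_0w_2w_4$ uses all three of these colours. Each of $w_1,w_3,w_5$ is adjacent to two vertices of this triangle, so it has the colour of the third. Thus $c(w_{i+3})=c(w_i)$ for all $i$, and some $i\in\{0,1,2\}$ satisfies $\{c(w_i),c(w_{i+1})\}=\{1,2\}$.

If $c(w_i)=1$, the copy $A(w_i,w_{i+1},v)$ contradicts Lemma 4. If $c(w_i)=2$, the copy $A(w_{i+4},w_{i+3},v)$ does. ∎

### 2.3 Proof of Theorem 1

Take a $K_4$ on $u_0,u_1,u_2,u_3$ with backbone edges $u_0u_1,u_0u_2,u_0u_3$. At each $u_i$ attach a copy of $S(u_i)$ that shares only $u_i$ with the rest of the graph. Gluing planar graphs at a single vertex preserves planarity. The resulting graph $G$ is therefore planar and has $4\cdot55=220$ vertices. Its backbone $T$ is a spanning tree.

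Suppose that $(G,T)$ has a colouring. By Lemma 5, the four vertices $u_i$ receive exactly the colours $1,2,5,6$. Whichever of these $u_0$ receives, one of its backbone neighbours has a colour differing from it by 1. This is a contradiction, so $\mathrm{BBC}_2(G,T)\ge7$. Equality follows from (1) and the Four Colour Theorem. ∎

## 3. The upper bound for chordal graphs

We prove a more general statement, in which any graph of bounded degree specifies which pairs of colours are too close.

**Theorem 6.** *Let $r\ge2$ and $d\ge1$ be integers, and put $D=rd$. Let $G$ be chordal, and let $H$ be a spanning subgraph whose subgraphs on at most $10rD$ vertices are all $d$-degenerate. Let $R$ be a graph of maximum degree at most $r$ on a set $\Omega$ of $\omega(G)+8D-1$ colours. Then $G$ has a proper colouring $c:V(G)\to\Omega$ such that $c(u)c(v)\notin E(R)$ for all $uv\in E(H)$.*

Theorem 2 follows by taking $r=2(q-1)$ and letting $R$ join distinct colours at cyclic distance less than $q$.

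Greedy colouring along an elimination order can fail because a vertex may have many earlier backbone neighbours. We therefore keep a small pool of free colours. When half of the pool is blocked for a future vertex, we reserve a colour for that vertex. We cancel a reservation once it is no longer needed. A double count shows that only a few reservations are held at any time.

*Proof.* Write $\omega=\omega(G)$. Since $G$ is chordal, its vertices can be ordered so that the set $K_v$ of earlier neighbours of each vertex $v$ is a clique. Put $B_v=K_v\cup\{v\}$, and note that $|K_v|\le\omega-1$.

Form a rooted tree on $V(G)$ and an extra root $\rho$, with $B_\rho=\emptyset$. The parent of $v$ is the last vertex of $K_v$, or $\rho$ if $K_v$ is empty. If $x$ is the parent of $v$, then $K_v\subseteq B_x$. Let $U_x$ be the set of proper descendants of $x$. It is disjoint from $B_x$.

A partial colouring $c:W\to\Omega$ is *valid* if it is injective and maps no edge of $H[W]$ to an edge of $R$. A colour $\alpha$ is *blocked for* a vertex $z$ if some $u\in N_H(z)\cap W$ satisfies $\alpha c(u)\in E(R)$. We call such a vertex $u$ a *witness*. Given a pool $F\subseteq\Omega$, the *load* of $z$ is the number of colours of $F$ that are blocked for $z$. These definitions apply whether or not $z$ is coloured.

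A *state* at a node $x$ consists of a set $P\subseteq U_x$ of reserved vertices, a valid colouring $c$ of $B_x\cup P$, and a pool $F$, such that:

- **(S1)** $|F|=8D-1$, $\;F\cap c(B_x)=\emptyset$, and $c(P)\subseteq F$;
- **(S2)** every vertex of $U_x\setminus P$ has load less than $4D$.

At $\rho$, a state is given by $P=\emptyset$ and any pool of the right size. We will prove the following.

> Given a state at $x$ and a child $v$ of $x$, there is a state at $v$ with the same colours on $K_v$.

This implies the theorem. Construct states from the root downwards, and give each vertex $v$ the colour it has in the state at $v$. By induction, the resulting colouring agrees on $B_v$ with the state at $v$. Every edge of $G$, and hence of $H$, lies within some $B_v$, so all constraints hold.

Now let $(P,c,F)$ be a state at $x$, let $v$ be a child of $x$, and put $U=U_v\cup\{v\}$.

**Step 1: refill the pool.** Replace $P$ by $P\cap U$ and restrict $c$ to $K_v\cup P$. No load increases. Since

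$$|F|+|K_v|\le 8D+\omega-2<|\Omega|,$$

there is a colour outside $F\cup c(K_v)$. Add one such colour to $F$. Now $|F|=8D$, and every vertex of $U\setminus P$ has load at most $4D$.

**Step 2: cancel unnecessary reservations.** While some $z\in P$ has load less than $4D$, uncolour $z$ and remove it from $P$. Again no load increases. When this process stops, put $W=K_v\cup P$, and let $\ell(z)$ denote the load of $z$ at this moment. Then

$$\ell(z)\ge4D\quad(z\in P),\qquad\qquad \ell(z)\le4D\quad(z\in U\setminus P). \tag{2}$$

**Step 3: choose the vertices to colour.** Start with $Z=\{v\}\setminus P$. While some $z\in U\setminus(P\cup Z)$ satisfies

$$\ell(z)+r\,|N_H(z)\cap Z|\ge4D, \tag{3}$$

add one such vertex to $Z$. Note that $v\in P\cup Z$ and $Z\cap W=\emptyset$.

**Claim.** *When this process stops, $|P\cup Z|\le3D$.*

Suppose not. List the vertices of $P\setminus\{v\}$, followed by those of $Z\setminus\{v\}$ in the order in which they were added. Let $J$ consist of the first $3D$ vertices of this list. Put $Z'=Z\cap(J\cup\{v\})$, and let $e$ be the number of edges of $H[Z']$.

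Apply (2) to each vertex of $J\cap P$. Apply (3) to each vertex of $J\cap Z$ at the time it was added; all vertices then in $Z$ belong to $Z'$. Each edge of $H[Z']$ is counted only at its later end, so summing gives

$$\sum_{z\in J}\ell(z)+re\ \ge\ 3D\cdot4D=12D^2. \tag{4}$$

Let $Y$ be the set of vertices of $W$ whose colour has an $R$-neighbour in $F$. Since $c$ is injective, $|Y|\le r|F|=8rD$. Hence

$$|Y\cup J\cup\{v\}|\le8rD+3D+1\le10rD.$$

The subgraph of $H$ induced by this set is therefore $d$-degenerate. Orient it so that all out-degrees are at most $d$.

The sum $\sum_{z\in J}\ell(z)$ counts the pairs $(z,\alpha)\in J\times F$ such that $\alpha$ is blocked for $z$. Choose a witness $u$ for each such pair. It lies in $Y$. There are two kinds of pairs.

- *The edge is directed from $u$ to $z$.* There are $8D$ choices of $\alpha$. By injectivity there are then at most $r$ choices of $u$, and then at most $d$ choices of $z$. So there are at most $8D^2$ pairs of this kind.
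- *The edge is directed from $z$ to $u$.* Let $e'$ be the number of arcs that arise in this way. Each serves at most $r$ pairs, so there are at most $re'$ pairs of this kind.

The $e'$ arcs in the second case have an end in $W$, so none of them is an edge of $H[Z']$. These arcs and the $e$ edges of $H[Z']$ all have their tails in $J\cup\{v\}$. Thus $e+e'\le d(3D+1)$, and

$$\sum_{z\in J}\ell(z)+re\ \le\ 8D^2+r(e+e')\ \le\ 11D^2+D\ <\ 12D^2,$$

because $D\ge2$. This contradicts (4) and proves the claim.

**Step 4: colour $Z$.** By the claim, $H[Z]$ is $d$-degenerate. Order $Z$ so that each vertex has at most $d$ earlier $H$-neighbours in $Z$, and colour it from $F$ in this order. To keep the colouring valid, a vertex $z\in Z$ must avoid:

- at most $4D$ colours of $F$ blocked by vertices of $W$, by (2);
- at most $rd=D$ colours blocked by earlier vertices of $Z$;
- at most $3D-1$ colours already used on $P\cup Z$.

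No colour of $F$ is used on $K_v$. So at most $8D-1$ of the $8D$ colours of $F$ are excluded, and $z$ can be coloured.

Finally, put

$$P^*=(P\cup Z)\setminus\{v\},\qquad F^*=F\setminus\{c(v)\}.$$

We have a valid colouring of $B_v\cup P^*$, unchanged on $K_v$, and (S1) holds for $P^*$ and $F^*$. A vertex $z\in U_v\setminus P^*$ now has load at most $\ell(z)+r|N_H(z)\cap Z|$. This is less than $4D$, because Step 3 stopped. So (S2) holds, and we have a state at $v$. ∎

## 4. Proof of Theorem 3

### 4.1 Backbones without $K_{s,s}$

By the Kővári–Sós–Turán theorem [6], an $n$-vertex graph with no $K_{s,s}$ subgraph has $O_s(n^{2-1/s})$ edges. Applying this to subgraphs shows that every such graph on at most $n$ vertices has degeneracy $O_s(n^{1-1/s})$. For $n=40(q-1)^2d$, this degeneracy is at most $d$ once $d$ is large enough in terms of $s$ and $q$. Theorem 2 now gives part 1. ∎

For example, counting paths of length two shows that a $C_4$-free graph of minimum degree at least 40 has more than $40\cdot39$ vertices. So for $q=2$ we may take $d=39$. This gives $\mathrm{BBC}_2(G,H)\le\omega(G)+623$ for all chordal $G$ and $C_4$-free $H$.

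### 4.2 Bipartite backbones

The case $k=1$ is trivial, so let $k\ge2$. Every vertex will have a *type*, 0 or 1. The backbone consists of all edges whose ends have different types, so it is bipartite.

Let $G_0$ be a single vertex of type 0. Obtain $G_{i+1}$ from $G_i$ as follows. For every nonempty clique $K$ of $G_i$ with $|K|<k$, and for each type $\tau$, add a clique of $k-|K|$ new vertices of type $\tau$ and join it completely to $K$. Put $M=4^k$ and $G=G_M$. This graph is built by gluing $k$-cliques along cliques, so it is chordal and $\omega(G)=k$.

Suppose that $c$ is a 2-backbone colouring of $G$ with colours in $[2k-2]$. Call a nonempty clique *alternating* if the types of its vertices alternate when they are listed by increasing colour. Its *weight* is $\sum_u2^{-c(u)}$, summed over its vertices.

Let $\mu_i$ be the maximum weight of an alternating clique of $G_i$. The sequence $(\mu_i)$ is nondecreasing and takes fewer than $M$ values. Hence $\mu_i=\mu_{i+1}$ for some $i<M$.

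Choose an alternating clique $K=\{u_1,\dots,u_j\}$ of $G_i$ of weight $\mu_i$, with colours $a_1<\dots<a_j$. Consecutive colours in this list differ by at least 2. So $2j-1\le2k-2$, and $j<k$.

Let $y$ be any of the $2(k-j)$ vertices added for $K$ in $G_{i+1}$. We have $c(y)>a_1$, since otherwise $\{y\}$ would be heavier than $K$. Let $h$ be the largest index with $a_h<c(y)$. Then $y$ has the same type as $u_h$. Otherwise $\{u_1,\dots,u_h,y\}$ would be an alternating clique of $G_{i+1}$ heavier than $K$, because $2^{-c(y)}>\sum_{g>h}2^{-a_g}$.

This has two consequences.

- The colour of $y$ determines its type. So the two cliques added for $K$ use disjoint sets of colours.
- We have $c(y)\ne a_g-1$ for $2\le g\le j$. Otherwise $y$ would have the type of $u_{g-1}$, and $yu_g$ would be a backbone edge with consecutive colours.

Thus the colours of the added vertices, the colours $a_1,\dots,a_j$, and the colours $a_2-1,\dots,a_j-1$ are all distinct. This gives

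$$2(k-j)+j+(j-1)=2k-1$$

elements of $[2k-2]$, a contradiction. Together with (1), this proves part 2.

A subgraph-closed class that omits some bipartite graph excludes some $K_{s,s}$ as a subgraph. The final assertion of Theorem 3 therefore follows from parts 1 and 2 and (1). ∎

## 5. Lower bounds on the additive term

**Proposition 7.**

1. *Let $q\ge2$, $d\ge1$ and $k\ge(2q-1)d$. There is a chordal graph $G$ with $\omega(G)=k$ and a $d$-degenerate backbone $H$ such that $\mathrm{BBC}_q(G,H)\ge k+2(q-1)d$.*
2. *For every $k\ge19$ there is a chordal graph $G$ with $\omega(G)=k$ and a spanning tree $T$ such that $\mathrm{BBC}_2(G,T)\ge k+3$.*

*Proof of part 1.* We use the construction behind the $\frac53\omega$ bound in [2], with different parameters. Start with a $k$-clique $K$. For each $d$-subset $X\subseteq K$, add a clique $Q_X$ of $k-d$ new vertices and join it completely to $X$ by backbone edges. There are no other backbone edges, so the backbone is $d$-degenerate.

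Given a $q$-backbone colouring, list $K$ by increasing colour. Let $X$ consist of the vertices in positions $q+(2q-1)i$ for $0\le i<d$. The intervals of $2q-1$ colours centred at their colours are disjoint and lie within the palette. The clique $Q_X$ avoids all of them. Hence the palette has at least $(2q-1)d+k-d=k+2(q-1)d$ colours. ∎

*Proof of part 2.* Start with a $k$-clique $K$ with no backbone edges. We attach a separate gadget for each injection $\varphi:K\to[k+2]$.

The image of $\varphi$ is a union of at most three intervals, so it contains seven consecutive colours $p,\dots,p+6$. Let $x_i\in K$ satisfy $\varphi(x_i)=p+i$. Maintain a $k$-clique $Q$, initially $K$. To *replace $x$ by $y$* means to add a new vertex $y$ adjacent exactly to $Q\setminus\{x\}$, and then to substitute $y$ for $x$ in $Q$. The vertex $x$ stays in the graph. This operation preserves chordality and the clique number. Make the following replacements in order.

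| replace | by | new backbone edges |
|---|---|---|
| $x_1$ | $y_1$ | $y_1x_2$ |
| $x_3$ | $y_2$ | $y_2x_2$ |
| $x_2$ | $z$ | none |
| $x_0$ | $u_1$ | $u_1z$ |
| $x_4$ | $u_2$ | $u_2z$ |
| $x_5$ | $u_3$ | $u_3z,\ u_3x_6$ |

The backbone of each gadget consists of two disjoint trees, each meeting $K$ in one vertex. So the union over all gadgets is a forest. Extend it to a spanning tree $T$.

Suppose that there is a 2-backbone colouring with colours in $[k+2]$. Let $\varphi$ be its restriction to $K$, and consider the gadget for $\varphi$. Neither $y_1$ nor $y_2$ can use $p+1$ or $p+3$, so they take the two colours missing from $K$. It follows that $z$ has a colour in $\{p+1,p+2,p+3\}$.

The backbone edge $u_3x_6$ excludes $p+5$ at $u_3$. So $u_1,u_2,u_3$ have three distinct colours in $\{p,\dots,p+4\}$. All three are backbone neighbours of $z$, but only two colours of this interval are at distance at least 2 from the colour of $z$. This is a contradiction. ∎

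## 6. Remaining questions

The optimal constant in the chordal problem lies between 3 and 15. We have not determined it.

For planar graphs with tree backbones, the maximum of $\mathrm{BBC}_q$ is 7 for $q=2$ by Theorem 1, and $q+6$ for $q\ge4$ by [5]. Our construction does not decide the case $q=3$, where the bound 8 is conjectured in [5]. Nor does it decide the circular conjecture $\mathrm{CBC}_2(G,T)\le7$.
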